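\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[total={5.4in, 8.4in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\IL}{\mathrm{IL}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\QEx}{\mathrm{QEx}}
\newcommand{\MO}{\mathrm{MO}_2}
\newcommand{\val}[1]{[\![#1]\!]}

\title{First-Order Constructive Quantum Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera and Massas axiomatized the intersection of a propositional quantum logic with a superintuitionistic logic. We extend their theorem to predicate logic, with or without implication and without assuming orthomodularity. A linear-time translation and a fixed list of schemata turn axioms for a quantum predicate logic $Q$ and an intermediate predicate logic $I$ into axioms for $Q\cap I$. The schemata contain strings of quantifiers of arbitrary length, and we prove that this is unavoidable: the intersection of first-order orthologic and intuitionistic logic has no axiomatization with a bounded number of variables, and hence no finite one. We also determine the lattice of extensions of this intersection. In the propositional case, our proof gives a single axiom in three variables, which is optimal.
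\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article is about the following question: \textit{Which laws of quantification are acceptable both constructively and in quantum logic?}

The comparison of the two kinds of reasoning was proposed by Birkhoff and von Neumann \cite{BvN36}. Holliday \cite{Ho23} introduced \textit{fundamental logic}, a common weakening of orthologic and intuitionistic logic, in both a propositional and a first-order version. Answering a question of his, Aguilera and Massas \cite{AM25} showed that the propositional intersection of orthologic and intuitionistic logic, in the signature $\{\wedge,\vee,\lnot\}$, is axiomatized over fundamental logic by one axiom (Ex) in six variables. Their main theorem covers all pairs of extensions: one adds $\phi\vdash\lnot\lnot\psi$ for each quantum axiom $\phi\vdash\psi$, and $\chi\vdash\theta\vee\lnot\theta$ for each superintuitionistic axiom $\chi\vdash\theta$. In a sequel \cite{AM26} they add an implication, read on the quantum side as the Sasaki hook $\lnot a\vee(a\wedge b)$, under the hypothesis that the quantum logic is orthomodular. See also Holliday and Massas \cite{HM26}.

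These axiomatizations are propositional, and their proofs rest on the fact that identifying formulas with the same negation produces orthologic. With quantifiers this is false. The sentence $e=\forall x(Px\vee\lnot Px)$ is a theorem of orthologic, but $\lnot\lnot e$ is not an intuitionistic theorem. Both translations fail as a result. The first sends $\top\vdash e$ to a sequent which is not intuitionistically valid. The second sends $\top\vdash\lnot\lnot e$ to an instance of weak excluded middle, from which $\lnot\lnot e$ cannot be recovered.

Our approach is to work with such sentences directly. A \textit{guard} is a formula $\forall\bar z(\gamma\vee\lnot\gamma)$, where $\bar z$ is a possibly empty tuple of variables. Consider the following schemata, in which $e$ is a guard, $\bar x$ is a possibly empty tuple, and $y$ is not free in $a$:
\begin{align}
\lnot\lnot a\wedge(a\vee\lnot a)&\vdash a,\tag{D}\\
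a\wedge(c\vee\exists y\,b\vee e)&\vdash(a\wedge c)\vee\exists y(a\wedge b)\vee(a\wedge e),\tag{S}\\
\forall\bar x\big[\lnot\exists y(a\wedge b)\wedge\lnot(a\wedge\lnot\exists y\,b)\big]&\vdash(\forall\bar x\,\lnot a)\vee e.\tag{C}
\end{align}
If the language contains implication, we also use the following, with no restriction on $a,b,c$:
\begin{align}
\lnot a\vee(a\wedge b)&\vdash a\to b,\tag{H1}\\
a\to b&\vdash\lnot\lnot(\lnot a\vee(a\wedge b)),\tag{H2}\\
a\wedge(a\to b)&\vdash b\vee\lnot b,\tag{H3}\\
c\wedge\big((c\wedge a)\to(b\vee\lnot b)\big)\wedge\lnot(c\wedge a\wedge\lnot b)&\vdash(a\to b)\vee\lnot(a\to b).\tag{H4}
\end{align}
Let $\QEx$ be fundamental logic together with these schemata. Write $\phi^K$ for the result of inserting $\lnot\lnot$ after each universal quantifier of $\phi$. Our main result is the following.

\begin{theorem}\label{Main}
Let the language be first-order or propositional, with or without implication. Then $\QEx$ is the intersection of orthologic and intuitionistic logic.

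More generally, let $\LL_O$ extend orthologic by classically valid axioms $\{\phi_i\vdash\psi_i\}_i$, and let $\LL_I$ extend intuitionistic logic by classically valid axioms $\{\chi_j\vdash\theta_j\}_j$. Then $\LL_O\cap\LL_I$ is axiomatized over $\QEx$ by:
\begin{enumerate}
\item $\phi_i^K\vdash\lnot\lnot\psi_i^K$ for each $i$;
\item $\chi_j\vdash\theta_j\vee\lnot\chi_j\vee(\chi_j^K\wedge\lnot\theta_j^K)$ for each $j$.
\end{enumerate}
\end{theorem}

In the propositional case, classical validity of the axioms just means that the two logics are consistent. Thus Theorem \ref{Main} covers all the consistent pairs treated in \cite{AM25,AM26}, and it removes the orthomodularity hypothesis of \cite{AM26}.

Because of the tuples $\bar x$ and $\bar z$, the first-order schemata stand for infinitely many axioms. One would like a finite list, as in the propositional case, since both logics being intersected are finitely axiomatizable. No such list exists. Define the \textit{width} of a sequent to be the largest number of free variables in any of its subformulas.

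\begin{theorem}\label{NoFinite}
With or without implication, the intersection of first-order orthologic and intuitionistic logic cannot be axiomatized over fundamental logic by sequents of bounded width. In particular, it is not finitely axiomatizable.
\end{theorem}

\begin{corollary}\label{Cor}
The intersection of first-order orthomodular logic and intuitionistic logic is $\QEx$ plus $p\wedge(\lnot p\vee(p\wedge q))\vdash q$. The intersection of first-order orthologic and De Morgan logic is $\QEx$ plus $\top\vdash\lnot p\vee\lnot\lnot p$. Neither is finitely axiomatizable.
\end{corollary}

Our proof also gives the optimal number of variables in the original setting. It was conjectured in \cite{AM25} that a single axiom needs six variables and that any set of axioms needs four. Put $\kappa=\lnot\big(r\vee(q\wedge p)\vee(q\wedge\lnot p)\big)$ and consider
\begin{equation}
\big[p\wedge(q\vee r)\wedge\lnot\lnot r\big]\vee\kappa\ \vdash\ (p\wedge q)\vee(p\wedge r)\vee\big[\kappa\wedge(q\vee\lnot q)\big].\tag{Ex$_3$}
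\end{equation}
Let $\rho(\LL)\leq\infty$ be the least $n$ such that $\LL$ is axiomatized over fundamental logic by sequents with at most $n$ propositional variables each.

\begin{theorem}\label{Three}
In the propositional signature $\{\wedge,\vee,\lnot\}$, the axiom \textup{(Ex$_3$)} axiomatizes the intersection of orthologic and intuitionistic logic over fundamental logic. If $\LL_O$ and $\LL_I$ are as in Theorem \ref{Main} and $\LL_I$ is not classical logic, then
\[\rho(\LL_O\cap\LL_I)=\max\{\rho(\LL_O),\rho(\LL_I)\}\geq3.\]
\end{theorem}

Axiomatizations of Ex-lattices were also the subject of a talk by Behrisch \cite{Be25}. We have not had access to the full statement of his results, and we claim no priority for the propositional variable bounds in Theorem \ref{Three}.

The plan of splitting a logic into an orthological and an intuitionistic part comes from \cite{AM25}, where it is carried out with prime filters. Our argument is syntactic. Schema (S) implies that guards are standard elements in the sense of Gr\"atzer and Schmidt \cite{GS61}. Schema (C) is a relative of the axiom (Cl) of \cite{AM25} and of the weak distributive law of Pavi\v{c}i\'c and Megill \cite{PM99}. Long strings of quantifiers also occur when one intersects two superintuitionistic predicate logics; see \cite[Ch.~2]{GSS09}.

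In \S\ref{SFund} we fix the logics, and in \S\ref{SQEx} we draw some consequences of the schemata. The decomposition theorem on which the axiomatization rests is proved in \S\ref{SDec}. In \S\ref{SSuper} we deduce Theorem \ref{Main} and describe all extensions of $\QEx$. Theorems \ref{NoFinite} and \ref{Three} are proved in \S\ref{SFin} and \S\ref{SProp}.

\section{Fundamental Logic}\label{SFund}
The first-order language has infinitely many predicate letters of each arity $k\geq0$, and no function symbols or equality. Formulas are built with $\top,\bot,\wedge,\vee,\lnot,\forall,\exists$ and possibly $\to$. We identify formulas which differ only in their bound variables. To read \S\S\ref{SFund}--\ref{SSuper} propositionally, erase all quantifiers. If $\to$ is absent, ignore all clauses about it.

\begin{definition}
A \textit{theory} is a set of sequents $a\vdash b$ such that, writing $a\leq b$ when $a\vdash b$ belongs to the set:
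\begin{enumerate}
\item[(T1)] $\leq$ is a preorder in which $\bot$ is least, $\top$ is greatest, $a\wedge b$ is a greatest lower bound of $a,b$, and $a\vee b$ is a least upper bound;
\item[(T2)] $a\leq\lnot\lnot a$ and $a\wedge\lnot a\leq\bot$, and $a\leq b$ implies $\lnot b\leq\lnot a$;
\item[(T3)] $\forall x\,a\leq a[y/x]\leq\exists x\,a$; and $a\leq b$ implies $a\leq\forall x\,b$ if $x$ is not free in $a$, and $\exists x\,a\leq b$ if $x$ is not free in $b$;
\item[(T4)] $a\leq b$ implies $\top\leq a\to b$.
\end{enumerate}
\textit{Fundamental logic} is the least theory.
\end{definition}

Without (T4), this is Holliday's logic \cite{Ho23}. A \textit{logic} is a theory closed under substitution, both of variables for free variables and of formulas for predicate letters. As usual, the substituted formulas may have additional free variables, called parameters, and capture is avoided by renaming. By induction on derivations, the least theory containing a substitution-closed set is a logic. The logic \textit{axiomatized} by a set of sequents is the least theory containing all their substitution instances.

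Write $a\equiv b$ for $a\leq b\leq a$. In any theory, (T2) gives $a\leq\lnot b$ if and only if $b\leq\lnot a$. From this and (T1)--(T3) we get
\begin{gather*}
\lnot\bot\equiv\top,\qquad\lnot\top\equiv\bot,\qquad\lnot(a\vee b)\equiv\lnot a\wedge\lnot b,\\
\lnot\exists x\,a\equiv\forall x\,\lnot a,\qquad\forall x(a\wedge b)\equiv\forall x\,a\wedge\forall x\,b.
\end{gather*}
Quantifiers are monotone, vacuous quantifiers can be dropped, and equivalent formulas can be interchanged outside the scope of $\to$. We use these facts without comment.

\begin{definition}
\textit{Orthologic} $\OL$ is the least theory in which $\lnot\lnot a\leq a$ and $a\to b\equiv\lnot a\vee(a\wedge b)$. \textit{Intuitionistic logic} $\IL$ is the least theory such that:
\begin{enumerate}
\item[(I1)] $a\wedge(b\vee c)\leq(a\wedge b)\vee(a\wedge c)$, and $a\wedge\exists y\,b\leq\exists y(a\wedge b)$ if $y$ is not free in $a$;
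\item[(I2)] $a\wedge b\leq\bot$ implies $a\leq\lnot b$;
\item[(I3)] $a\wedge(a\to b)\leq b$, and $c\wedge a\leq b$ implies $c\leq a\to b$.
\end{enumerate}
\textit{Classical logic} $\CL$ is the least theory containing $\OL\cup\IL$.
\end{definition}

These conditions yield all the rules of Gentzen's calculus LJ for the connectives present. By cut elimination, $\IL$ is therefore the usual intuitionistic logic in the given signature. We need Kuroda's theorem \cite{Ku51}: if $\phi$ is classically provable, then $\lnot\lnot\phi^K$ is intuitionistically provable. Applied to $\lnot(\phi\wedge\lnot\psi)$, it gives:
\begin{equation}\label{Kuroda}
\text{if $\phi\vdash\psi$ is in $\CL$, then $\phi^K\wedge\lnot\psi^K\vdash\bot$ is in $\IL$.}
\end{equation}

\section{QEx-Logic}\label{SQEx}
\begin{lemma}\label{Sound}
$\QEx\subseteq\OL\cap\IL$.
\end{lemma}
\begin{proof}
In $\OL$, every guard is equivalent to $\top$. This gives (S), (C), (H3) and (H4), while (D), (H1) and (H2) are immediate.

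In $\IL$, (D) and (S) follow from (I1), (H1) and (H3) are clear, and (H2) is an instance of Glivenko's theorem. For (C), the formula in brackets together with $a$ yields both $\lnot\exists y\,b$ and $\lnot(a\wedge\lnot\exists y\,b)$, so it entails $\lnot a$. For (H4), the antecedent together with $a$ yields $b\vee\lnot b$ and $\lnot\lnot b$, so it entails $a\to b$.
\end{proof}

\subsection{Properties of theories containing QEx}
Until the end of \S\ref{SDec}, fix a theory $\LL\supseteq\QEx$ and let $\leq$ refer to $\LL$. The universal closure of a guard $e$ is a closed guard below $e$.

\begin{definition}
Write $a\sqsubseteq b$ if $a\leq b\vee e$ for every guard $e$. A formula $c$ is \textit{null} if $\top\sqsubseteq\forall\bar x\,\lnot c$ for every tuple $\bar x$, including the empty one.
\end{definition}

\begin{lemma}\label{Weak}
The relation $\sqsubseteq$ contains $\leq$ and satisfies \textup{(T1)} and \textup{(I1)}. Moreover:
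\begin{enumerate}
\item if $a\sqsubseteq b$ and $y$ is not free in $b$, then $\exists y\,a\sqsubseteq b$;
\item if $a\sqsubseteq b$ and $a\wedge e\leq b$ for some guard $e$, then $a\leq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $\sqsubseteq$ contains $\leq$, is transitive, and has $\vee$ as least upper bound. Taking $b=\bot$ in (S) gives
\begin{equation}\label{Standard}
a\wedge(c\vee e)\leq(a\wedge c)\vee(a\wedge e).
\end{equation}
Applying this twice, $(b\vee e)\wedge(c\vee e)\leq((b\vee e)\wedge c)\vee e\leq(b\wedge c)\vee e$. So $\wedge$ is a greatest lower bound. The two parts of (I1) follow from (S), by taking $y$ vacuous and $c=\bot$, respectively.

For (1), given a guard $e$ with universal closure $e'$, we have $a\leq b\vee e'$ and hence $\exists y\,a\leq b\vee e'\leq b\vee e$. For (2), by \eqref{Standard} we have $a\leq a\wedge(b\vee e)\leq(a\wedge b)\vee(a\wedge e)\leq b$.
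\end{proof}

\begin{lemma}\label{Null}
\begin{enumerate}
\item $\bot$ is null. If $c$ is null and $c'\leq c$, then $c'$ is null.
\item If $a\wedge b$ and $a\wedge\lnot b$ are null, then so is $a$.
\item If $u\wedge b$ and $u\wedge c$ are null, then so is $u\wedge(b\vee c)$.
\item If $u\wedge b$ is null and $y$ is not free in $u$, then $u\wedge\exists y\,b$ is null.
\item If $c$ is null, then $c\sqsubseteq\bot$.
\item If $a\wedge b$ is null, then $a\sqsubseteq\lnot b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is clear. Suppose that $y$ is not free in $a$ and that $a\wedge b$ and $a\wedge\lnot\exists y\,b$ are null. For every $\bar x$, Lemma \ref{Weak} and (C) give
\[\top\sqsubseteq\forall\bar x\forall y\,\lnot(a\wedge b)\wedge\forall\bar x\,\lnot(a\wedge\lnot\exists y\,b)\sqsubseteq\forall\bar x\,\lnot a,\]
so $a$ is null. Taking $y$ vacuous gives (2). Taking $a=u\wedge\exists y\,b$ gives (4), since then $a\wedge b\leq u\wedge b$ and $a\wedge\lnot\exists y\,b\leq\bot$.

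For (3), let $v=u\wedge(b\vee c)$. The formulas $v\wedge b$ and $v\wedge\lnot b\wedge c$ are null by (1), and $v\wedge\lnot b\wedge\lnot c\leq\bot$. Now apply (2) twice. For (5), we have $c\sqsubseteq c\wedge\lnot c\leq\bot$. For (6), we have $\top\sqsubseteq\lnot(b\wedge a)$ and $a\leq\lnot\lnot a\leq\lnot(b\wedge\lnot a)$. By (C) with $\bar x$ empty and $y$ vacuous,
\[a\sqsubseteq\lnot(b\wedge a)\wedge\lnot(b\wedge\lnot a)\sqsubseteq\lnot b.\qedhere\]
\end{proof}

We refer to an application of Lemma \ref{Null}(2) as \textit{splitting on $b$}.

\section{The Decomposition Theorem}\label{SDec}
Let $\LL^O$, $\LL^I$ and $\LL^C$ be the least theories containing $\LL\cup\OL$, $\LL\cup\IL$ and $\LL\cup\CL$, respectively. They are logics whenever $\LL$ is.

\begin{theorem}[The Decomposition Theorem]\label{Dec}
Every theory $\LL\supseteq\QEx$ satisfies $\LL=\LL^O\cap\LL^I$.
\end{theorem}

We show that an intuitionistic derivation can be reproduced in $\LL$ with a guard on the right, and an orthological one with a guard on the left. Lemma \ref{Weak}(2) then removes the guard.

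\begin{proposition}\label{Int}
If $a\vdash b$ is in $\LL^I$, then $a\sqsubseteq b$.
\end{proposition}
\begin{proof}
To carry out the induction we need a relation finer than $\sqsubseteq$. Write $a\preceq b$ if $a\leq b\vee\lnot b$ and $a\wedge\lnot b$ is null. Then
\begin{equation}\label{Prec}
a\preceq b\quad\text{if and only if}\quad a\sqsubseteq b\text{ and }a\wedge\lnot b\text{ is null.}
\end{equation}
From right to left, use the guard $b\vee\lnot b$. From left to right, Lemmas \ref{Weak} and \ref{Null}(5) give $a\leq a\wedge(b\vee\lnot b)\sqsubseteq(a\wedge b)\vee(a\wedge\lnot b)\sqsubseteq b$. Note that $\preceq$ contains $\leq$, and that $c\preceq\bot$ if and only if $c$ is null. It suffices to show that $\preceq$ is a theory satisfying (I1)--(I3), for then it contains $\LL^I$.

\smallskip\noindent\textit{Lattice rules, $\exists$, and \textup{(I1)}.} By \eqref{Prec} and Lemma \ref{Weak}, only the nullity conditions need checking.
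\begin{itemize}
\item If $a\wedge\lnot b$ and $b\wedge\lnot c$ are null, then so is $a\wedge\lnot c$, by splitting on $b$.
\item If $a\wedge\lnot b$ and $a\wedge\lnot c$ are null, then so is $a\wedge\lnot(b\wedge c)$, by splitting on $b$ and then on $c$.
\item The rules for $\vee$ and $\exists$ on the left of a sequent with consequent $d$ follow from Lemma \ref{Null}(3),(4) with $u=\lnot d$.
\item The two parts of (I1) follow from Lemma \ref{Null}(3),(4) with $u=a\wedge\lnot d$, where $d$ is the consequent in question. Indeed $u\wedge b\leq\bot$ in both cases, and $u\wedge c\leq\bot$ in the first.
\end{itemize}

\noindent\textit{Negation.} Suppose $a\wedge b\preceq\bot$. Then $a\sqsubseteq\lnot b$ by Lemma \ref{Null}(6), and $a\wedge\lnot\lnot b$ is null by splitting on $b$. So $a\preceq\lnot b$, which proves (I2). Contraposition follows, since $a\preceq b$ implies $\lnot b\wedge a\preceq\bot$.

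\smallskip\noindent\textit{The universal quantifier.} Suppose $a\preceq b$ and $x$ is not free in $a$. From $a\leq b\vee\lnot b$ we get $a\leq\forall x(b\vee\lnot b)$. Since $a\wedge\lnot b$ is null, so is $a\wedge\exists x\,\lnot b$, by Lemma \ref{Null}(4). By (I2), $a\preceq\lnot\exists x\,\lnot b\equiv\forall x\,\lnot\lnot b$. Using (D), we conclude that
\[a\preceq\forall x\big(\lnot\lnot b\wedge(b\vee\lnot b)\big)\leq\forall x\,b.\]

\noindent\textit{Implication.} By the above, $\preceq$ admits intuitionistic reasoning with $\wedge,\vee,\lnot$. By (H2),
\[a\wedge(a\to b)\wedge\lnot b\leq a\wedge\lnot b\wedge\lnot\lnot(\lnot a\vee(a\wedge b))\preceq\bot.\]
Together with (H3), this gives $a\wedge(a\to b)\preceq b$.

Now suppose $c\wedge a\preceq b$. Then $c\wedge a\leq b\vee\lnot b$, so $\top\leq(c\wedge a)\to(b\vee\lnot b)$ by (T4) for $\LL$. Also $\top\sqsubseteq\lnot(c\wedge a\wedge\lnot b)$. By (H4) we obtain $c\sqsubseteq(a\to b)\vee\lnot(a\to b)$. The right side is itself a guard, so $c\leq(a\to b)\vee\lnot(a\to b)$. Moreover, by (H1) and $c\wedge a\preceq a\wedge b$,
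\[c\wedge\lnot(a\to b)\leq c\wedge\lnot\lnot a\wedge\lnot(a\wedge b)\preceq\bot.\]
Hence $c\preceq a\to b$. This proves (I3), and (T4) is the case $c=\top$.
\end{proof}

\begin{lemma}\label{Guards}
\begin{enumerate}
\item Any two guards have a closed guard below them.
\item If $e$ is a guard and $a\wedge e\leq\lnot b$, then $b\wedge e\leq\lnot a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e_i=\forall\bar z_i\,d_i$ with $d_i=\gamma_i\vee\lnot\gamma_i$, for $i=1,2$, and put $\gamma=d_1\wedge d_2$. The sequent $\lnot\gamma\vdash\bot$ is in $\IL$, so $\lnot\gamma\sqsubseteq\bot$ by Proposition \ref{Int}. As each $d_i$ is a guard, $\lnot\gamma\leq d_i$, and hence $\gamma\vee\lnot\gamma\leq d_i$. The universal closure of $\gamma\vee\lnot\gamma$ is therefore below both $e_i$.

(2) We have $a\wedge b\wedge e\leq\bot$, so $a\sqsubseteq\lnot(b\wedge e)$ by Lemma \ref{Null}(6). Also $a\wedge e\leq\lnot b\leq\lnot(b\wedge e)$. By Lemma \ref{Weak}(2), $a\leq\lnot(b\wedge e)$, that is, $b\wedge e\leq\lnot a$.
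\end{proof}

\begin{proposition}\label{Orth}
If $a\vdash b$ is in $\LL^O$, then $a\wedge e\leq b$ for some closed guard $e$.
\end{proposition}
\begin{proof}
Write $a\leq_o b$ if $a\wedge e\leq b$ for some closed guard $e$. We show that $\leq_o$ is a theory containing $\LL\cup\OL$. It contains $\leq$, and by Lemma \ref{Guards}(1) we may use the same guard for two premises. Transitivity and the rules for $\wedge$ and $\forall$ follow at once. The universal closure of $c\vee\lnot c$ witnesses $\top\leq_o c\vee\lnot c$, and by (D) it also witnesses $\lnot\lnot c\leq_o c$.

If $a\wedge e\leq b$, then $a\wedge e\leq\lnot\lnot b$, so $\lnot b\wedge e\leq\lnot a$ by Lemma \ref{Guards}(2). This is contraposition. If $a\leq_o c$ and $b\leq_o c$, then $\lnot c\leq_o\lnot a\wedge\lnot b\equiv\lnot(a\vee b)$, and so
\[a\vee b\leq\lnot\lnot(a\vee b)\leq_o\lnot\lnot c\leq_o c.\]
Similarly, if $a\leq_o c$ and $x$ is not free in $c$, then $\lnot c\leq_o\forall x\,\lnot a\equiv\lnot\exists x\,a$, and so $\exists x\,a\leq_o c$.

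Finally, (H1), (H2) and double negation elimination show that $a\to b$ and $\lnot a\vee(a\wedge b)$ are equivalent under $\leq_o$. If $a\leq_o b$, then $\top\leq_o\lnot a\vee a\leq_o\lnot a\vee(a\wedge b)\leq a\to b$, which is (T4).
\end{proof}

\begin{proof}[Proof of the Decomposition Theorem]
Let $a\vdash b$ be in $\LL^O\cap\LL^I$. Then $a\sqsubseteq b$ by Proposition \ref{Int}, and $a\wedge e\leq b$ for some guard $e$ by Proposition \ref{Orth}. By Lemma \ref{Weak}(2), $a\leq b$. The other inclusion is trivial.
\end{proof}

\section{Super-QEx Logics}\label{SSuper}
\subsection{Proof of Theorem \ref{Main}}
\begin{claim}\label{TransO}
If $\phi\vdash\psi$ is in $\CL$, then $\phi^K\vdash\lnot\lnot\psi^K$ is in $\IL$ and is equivalent over $\OL$ to $\phi\vdash\psi$.
\end{claim}
\begin{proof}
The first assertion follows from \eqref{Kuroda} and (I2). The second holds because $\xi^K\equiv\xi$ in $\OL$ for every formula $\xi$.
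\end{proof}

\begin{claim}\label{TransI}
If $\chi\vdash\theta$ is in $\CL$, then $\chi\vdash\theta\vee\lnot\chi\vee(\chi^K\wedge\lnot\theta^K)$ is in $\OL$ and is equivalent over $\IL$ to $\chi\vdash\theta$.
\end{claim}
\begin{proof}
In $\OL$ the last disjunct is equivalent to $\lnot(\theta\vee\lnot\chi)$, so the consequent is equivalent to $\top$. In $\IL$ the last disjunct is equivalent to $\bot$, by \eqref{Kuroda}. What remains is $\chi\vdash\theta\vee\lnot\chi$, which is equivalent to $\chi\vdash\theta$ by distributivity.
\end{proof}

Let $\LL$ be the logic axiomatized as in Theorem \ref{Main}. By Lemma \ref{Sound} and the two claims, $\LL\subseteq\LL_O\cap\LL_I$. The claims also give $\LL_O\subseteq\LL^O$ and $\LL_I\subseteq\LL^I$. By Theorem \ref{Dec},
\[\LL_O\cap\LL_I\subseteq\LL^O\cap\LL^I=\LL.\]
The first assertion of Theorem \ref{Main} is the case with no additional axioms.\qed

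\medskip
The same proof shows that an axiom which already belongs to both logics need not be translated. The orthomodular law in Corollary \ref{Cor} is in $\IL$, and weak excluded middle is in $\OL$. This gives the two axiomatizations in that corollary.

\subsection{A characterization of super-QEx logics}
Classical predicate logic has consistent proper extensions, such as the logic of one-element domains. So the product decomposition of \cite{AM25} becomes a fibre product.

\begin{theorem}
The map $\LL\mapsto(\LL^O,\LL^I)$ is an order isomorphism from the logics containing $\QEx$ onto the pairs of logics $\LL_O\supseteq\OL$, $\LL_I\supseteq\IL$ with $(\LL_O)^C=(\LL_I)^C$. Its inverse is intersection. In particular, the interval $[\QEx,\CL]$ is isomorphic to $[\OL,\CL]\times[\IL,\CL]$.
\end{theorem}
\begin{proof}
We have $(\LL^O)^C=\LL^C=(\LL^I)^C$, and both maps are monotone. By Theorem \ref{Dec}, it remains to prove surjectivity. Let $(\LL_O)^C=(\LL_I)^C=\mathcal K$ and put $\LL=\LL_O\cap\LL_I$. Then $\LL\supseteq\QEx$, $\LL^O\subseteq\LL_O$ and $\LL^I\subseteq\LL_I$.

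Let $a\vdash b$ be in $\LL_O$. It lies in $\mathcal K=(\LL_I)^O$. By Proposition \ref{Orth} for $\LL_I$, the sequent $a\wedge e\vdash b$ is in $\LL_I$ for some guard $e$, and hence it is in $\LL$. Since $e\equiv\top$ in $\OL$, the sequent $a\vdash b$ is in $\LL^O$. Thus $\LL^O=\LL_O$, and consequently $(\LL^I)^O=\LL^C=\mathcal K$.

Now let $a\vdash b$ be in $\LL_I\subseteq\mathcal K$. By Proposition \ref{Orth} for $\LL^I$, the sequent $a\wedge e\vdash b$ is in $\LL^I$ for some guard $e$. Also $a\vdash b\vee e$ is in $\LL_O\cap\LL_I=\LL$. By distributivity, $a\vdash b$ is in $\LL^I$.
\end{proof}

\section{Finite Axiomatizability}\label{SFin}
Let $\MO$ be the orthomodular lattice with elements $0,1$ and four atoms $\alpha,\lnot\alpha,\beta,\lnot\beta$. A \textit{finite $\MO$-structure} consists of a finite nonempty set $D$ and a function $\val P\colon D^k\to\MO$ for each $k$-ary letter $P$. Under an assignment $s$, each formula has a value $\val\phi(s)\in\MO$. Here quantifiers are read as meets and joins, and $\to$ as the Sasaki hook. A sequent $\phi\vdash\psi$ is valid in the structure if $\val\phi(s)\leq\val\psi(s)$ for all $s$.

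The next theorem implies Theorem \ref{NoFinite} and the last assertion of Corollary \ref{Cor}.

\begin{theorem}\label{Width}
Suppose that the logic $\LL_O\supseteq\OL$ is valid in all finite $\MO$-structures, and that the logic $\LL_I\supseteq\IL$ is valid in all Kripke models on the two-element chain with finite, possibly increasing, domains. Then for every $n$, some sequent of width $n+1$ in $\OL\cap\IL$ lies outside the logic axiomatized by the sequents of width at most $n$ in $\LL_O\cap\LL_I$.
\end{theorem}
\begin{proof}
We put a root below an $\MO$-structure, much as a new top is added to an ortholattice in \cite[\S7]{AM25}. We then use a symmetry to make all formulas with few variables two-valued.

Let $D=\{*,1,\dots,n+2\}$ and let $G$ be the symmetric group on $\{1,\dots,n+2\}$, acting on $D$ and fixing $*$. The map $\sigma$ which sends each atom of $\MO$ to its orthocomplement and fixes $0,1$ is an automorphism of order two. Let even permutations act trivially on $\MO$, and let odd ones act as $\sigma$.

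A \textit{model} is an $\MO$-structure on $D$, together with a bit $|P|\in\{0,1\}$ for each letter $P$, such that
\[\val P(g\bar d)=g\val P(\bar d)\quad(g\in G,\ \bar d\in D^k),\qquad|P|\leq\val P(*,\dots,*).\]
By induction, $\val\phi(g\circ s)=g\val\phi(s)$ for all formulas $\phi$. Let $\val\phi_*$ be the value of $\phi$ under the constant assignment $*$. It is fixed by $\sigma$, so it is $0$ or $1$.

Extend the bits to all formulas as follows. An atomic formula gets the bit of its letter, $\top,\bot,\wedge,\vee$ are evaluated classically, and
\begin{align*}
|\lnot\phi|&=\val{\lnot\phi}_*,&|\phi\to\psi|&=(|\phi|\to|\psi|)\wedge\val{\phi\to\psi}_*,\\
|\exists x\,\phi|&=|\phi|,&|\forall x\,\phi|&=|\phi|\wedge\val{\forall x\,\phi}_*.
\end{align*}
By induction, $|\phi|\leq\val\phi_*$, and $|\phi|$ is unchanged by substituting variables for variables. A model \textit{satisfies} $\phi\vdash\psi$ if this sequent is valid in its $\MO$-structure and $|\phi|\leq|\psi|$.

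\begin{claim}\label{IsTheory}
The sequents satisfied by a model form a theory.
\end{claim}
\begin{proof}
The sequents valid in an $\MO$-structure form a theory, so we need only check the bits. Condition (T1) is clear. For (T2), we have $|a|\leq\val a_*=|\lnot\lnot a|$ and $|a\wedge\lnot a|\leq\val{a\wedge\lnot a}_*=0$. Also $\val a_*\leq\val b_*$ implies $|\lnot b|\leq|\lnot a|$. In (T3), the only nontrivial case is the rule for $\forall$. If $a\vdash b$ is satisfied and $x$ is not free in $a$, then $|a|\leq|b|$ and $|a|\leq\val a_*\leq\val{\forall x\,b}_*$, as required. For (T4), if $a\vdash b$ is satisfied, then both conjuncts in the definition of $|a\to b|$ equal $1$.
\end{proof}

\begin{claim}\label{Narrow}
Every model satisfies every substitution instance of every sequent $\phi\vdash\psi$ of width at most $n$ in $\LL_O\cap\LL_I$.
\end{claim}
\begin{proof}
All instances belong to $\LL_O$, so they are valid in the $\MO$-structure. Again we need only check the bits.

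First consider $\phi\vdash\psi$ itself. Let $\xi$ be one of its subformulas and $s$ an assignment. Since $\xi$ has at most $n$ free variables, some transposition in $G$ fixes their values under $s$. So $\val\xi(s)$ is fixed by $\sigma$, that is, $\val\xi(s)\in\{0,1\}$. Define a Kripke model with worlds $w_0<w_1$ and domains $\{*\}\subseteq D$ by
\[w_0\Vdash P(*,\dots,*)\iff|P|=1,\qquad w_1\Vdash P(\bar d)\iff\val P(\bar d)=1.\]
By induction on the subformulas $\xi$, the value $\val\xi(s)$ is the truth value of $\xi$ at $w_1$ under $s$. The clauses defining $|\xi|$ are then exactly the forcing clauses at $w_0$. Since $\phi\vdash\psi$ is in $\LL_I$, we get $|\phi|\leq|\psi|$.

Substituting variables for variables does not change the bits. So consider an instance $\phi'\vdash\psi'$ obtained by substituting $\eta_P(\bar y,\bar w)$ for each $P(\bar y)$, where no parameter in $\bar w$ is bound in $\phi$ or $\psi$. Define a second model by
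\[\val P'(\bar d)=\val{\eta_P}(\bar d,*,\dots,*),\qquad|P|'=|\eta_P|.\]
This is a model because $G$ fixes $*$ and $|\eta_P|\leq\val{\eta_P}_*$. By induction on the subformulas $\xi$ of $\phi$ and $\psi$, we have $\val{\xi'}(s)=\val\xi'(s)$ whenever $s$ sends the parameters to $*$, and $|\xi'|=|\xi|'$. Applying the previous paragraph to the second model gives $|\phi'|=|\phi|'\leq|\psi|'=|\psi'|$.
\end{proof}

It remains to find a sequent of width $n+1$ in $\OL\cap\IL$ which fails in some model. Let $\bar x=(x_1,\dots,x_{n+1})$, let $R$ be nullary, and put
\[\tau=\forall\bar x\,\lnot\big[P\bar x\wedge\lnot(P\bar x\wedge Q\bar x)\wedge\lnot(P\bar x\wedge\lnot Q\bar x)\big].\]
The sequent $\top\vdash\tau\vee R\vee\lnot R$ is in $\OL$ by excluded middle. It is in $\IL$ because $\tau$ is an intuitionistic theorem.

The tuple $\bar d=(1,\dots,n+1)$ has trivial stabilizer in $G$. We may therefore set $\val P(g\bar d)=g\alpha$ and $\val Q(g\bar d)=g\beta$ for $g\in G$. Set $\val R=1$, and let all other values of letters, and the bits of all letters, be $0$. This is a model. At $\bar d$, the formula in brackets has value $\alpha\wedge\lnot0\wedge\lnot0=\alpha$. Hence $|\tau|\leq\val\tau_*\leq\lnot\alpha$, and so $|\tau|=0$. Also $|R|=|\lnot R|=0$, so the sequent is not satisfied. By Claims \ref{IsTheory} and \ref{Narrow}, the theorem follows.
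\end{proof}

Some hypothesis on the logics is needed in Theorem \ref{Width}, even when $\LL_I$ is not classical.

\begin{proposition}\label{CD}
Let $\LL_O,\LL_I$ be finitely axiomatizable logics as in Theorem \ref{Main}. Suppose that $\LL_I$ contains $\top\vdash\lnot\lnot\forall x(Px\vee\lnot Px)$ and the constant domain axiom $\forall x(R\vee Px)\vdash R\vee\forall x\,Px$. Then $\LL_O\cap\LL_I$ is finitely axiomatizable.
\end{proposition}
\begin{proof}
Take the axioms of Theorem \ref{Main}, with (S) and (C) restricted to empty $\bar x$ and $\bar z$. Add
\[\top\vdash\lnot\lnot\forall x(Px\vee\lnot Px),\qquad\forall x(R\vee\lnot R\vee Px)\vdash R\vee\lnot R\vee\forall x\,Px.\]
Up to substitution this is a finite list, and it is contained in both logics. It suffices to derive (S) and (C) in full.

Every guard $e$ satisfies $\lnot e\leq\bot$, and hence $e\equiv e\vee\lnot e$. This is clear for $\gamma\vee\lnot\gamma$. If it holds for $e$, then $\forall z\,e\equiv\forall z(e\vee\lnot e)$, so it holds for $\forall z\,e$ by the first added axiom. We thus obtain (S) for all guards, and (C) for all guards when $\bar x$ is empty. For general $\bar x$ we may assume that $e$ is closed. The antecedent of (C) then entails $\forall\bar x(e\vee\lnot a)$, and repeated use of the second added axiom with $R=e$ gives $e\vee\forall\bar x\,\lnot a$.
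\end{proof}

\section{Propositional Ex-Logic}\label{SProp}
We now prove Theorem \ref{Three}. The signature is $\{\wedge,\vee,\lnot\}$, so guards have the form $\gamma\vee\lnot\gamma$. The axiom (Ex$_3$) combines the following two sequents:
\begin{align}
p\wedge(q\vee r)\wedge\lnot\lnot r&\vdash(p\wedge q)\vee(p\wedge r),\tag{V}\\
\lnot(q\wedge p)\wedge\lnot(q\wedge\lnot p)&\vdash q\vee\lnot q.\tag{W}
\end{align}
In $\OL$, the antecedent of (V) is equivalent to $p\wedge r$, and (W) is trivial. In $\IL$, (V) follows from distributivity, and the antecedent of (W) entails $\lnot q$. Since (W) gives $\kappa\vdash q\vee\lnot q$, the axiom (Ex$_3$) is in $\OL\cap\IL$. By Theorem \ref{Main}, the next lemma proves the first assertion of Theorem \ref{Three}.

\begin{lemma}
Over fundamental logic, \textup{(Ex$_3$)} implies the propositional forms of \textup{(D)}, \textup{(S)} and \textup{(C)}.
\end{lemma}
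\begin{proof}
Take $r=a$, $p=\lnot\lnot a$ and $q=\lnot a$. Then $\kappa\leq\lnot(a\vee\lnot a)\leq\bot$, and (Ex$_3$) reduces to (D).

If $\lnot r\leq\bot$, then $\kappa\leq\bot$ and $\lnot\lnot r\equiv\top$, so $p\wedge(q\vee r)\leq(p\wedge q)\vee(p\wedge r)$. For a guard $e$, this applies to $r=b\vee e$ and to $r=e$. We obtain (S):
\[a\wedge(c\vee b\vee e)\leq(a\wedge c)\vee(a\wedge(b\vee e))\leq(a\wedge c)\vee(a\wedge b)\vee(a\wedge e).\]

Taking $r=\bot$ gives (W). To derive (C), let $u=\lnot(a\wedge b)\wedge\lnot(a\wedge\lnot b)$ and $w=u\wedge a$. Then $w\wedge b\leq\bot$ and $w\wedge\lnot b\leq\bot$. By (W),
\[w\leq\lnot(b\wedge w)\wedge\lnot(b\wedge\lnot w)\leq b\vee\lnot b.\]
So (S) gives $w\leq w\wedge(b\vee\lnot b\vee e)\leq e$. Also $u\leq a\vee\lnot a$ by (W). Using (S) once more,
\[u\leq u\wedge(a\vee\lnot a\vee e)\leq w\vee\lnot a\vee e\leq\lnot a\vee e.\qedhere\]
\end{proof}

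\begin{lemma}\label{Two}
If $\LL_I\supseteq\IL$ is a logic not containing $\CL$, then $\rho(\LL)\geq3$ for every logic $\LL$ with $\QEx\subseteq\LL\subseteq\LL_I$.
\end{lemma}
\begin{proof}
In the Lindenbaum algebra of $\LL_I$, the element $m=p\vee\lnot p$ differs from $0$ and $1$, and $\lnot m=0$. So $\LL_I$ is valid in the subalgebra $C=\{0,m,1\}$.

Let $M$ be obtained from the five-element diamond lattice by adding a new bottom $0$. Put $\lnot0=1$, and $\lnot x=0$ for $x\neq0$. Then $M$ satisfies (T1) and (T2). It refutes (V), by taking $p,q,r$ to be the three incomparable elements.

A two-generated subalgebra $A$ of $M$ has the form $\{0,1,u,v,u\wedge v,u\vee v\}$. It is distributive, and its nonzero elements are closed under meets. Each prime filter $F$ of $A$ therefore defines a homomorphism $A\to C$, which sends $F$ to $1$, $0$ to $0$, and everything else to $m$. These homomorphisms separate points. Hence every sequent of $\LL$ in at most two variables is valid in $M$, and such sequents cannot yield (V).
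\end{proof}

Now let $\LL=\LL_O\cap\LL_I$ be as in Theorem \ref{Three}. By Lemma \ref{Two}, both $\rho(\LL)$ and $\rho(\LL_I)$ are at least $3$. The translations in Theorem \ref{Main} introduce no new variables, and (Ex$_3$) has three. So $\rho(\LL)\leq\max\{\rho(\LL_O),\rho(\LL_I)\}$. Conversely, $\LL_O=\LL^O$ is obtained from $\LL$ by adding $\lnot\lnot p\vdash p$. Likewise $\LL_I=\LL^I$ is obtained by adding distributivity and $p\wedge\lnot(p\wedge q)\vdash\lnot q$, which yields (I2). These axioms have at most three variables, so $\rho(\LL_O)$ and $\rho(\LL_I)$ are at most $\rho(\LL)$. This completes the proof of Theorem \ref{Three}.\qed

\section{Conclusions}
The joint laws of constructive and quantum reasoning have an explicit description in predicate logic, just as in propositional logic. The difference lies in the number of variables required. Three propositional variables suffice in the original setting, whereas no number of individual variables suffices once quantifiers are allowed. We leave two questions open.

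\begin{question}
For which intermediate predicate logics $\LL_I$ is $\OL\cap\LL_I$ finitely axiomatizable? In particular, is the constant domain axiom alone enough in Proposition \ref{CD}?
\end{question}

\begin{question}
Is there an explicit translation as in Theorem \ref{Main} for first-order axioms which are not classically valid?
\end{question}

\end{document}
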